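\documentclass[acmsmall,nonacm]{acmart}
\usepackage{mathpartir,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vl}{\mathbf{v}}
\newcommand{\mem}{\mathbf{s}}
\newcommand{\inj}[1]{\langle #1\rangle}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\monus}{\mathbin{\dot-}}
\newcommand{\rn}[1]{\textsf{#1}}
\newcommand{\ret}[1]{\mathsf{unit}(#1)}
\newcommand{\rd}[1]{\mathsf{read}\ #1}
\newcommand{\mlet}[3]{\mathsf{let}\ #1=#2\ \mathsf{in}\ #3}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\tri}[4]{\{#1\}\ #2\ \{#3\}_{#4}}
\newcommand{\qua}[5]{\{#1\}\ #2\sim #3\ \{#4\}_{#5}}

\begin{document}

\title[Soundness from one inequality]{Higher-order probabilistic adversarial
computations: Soundness from one inequality}
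\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Program logics for adversarial computations turn a specification of one oracle
call into a guarantee against every well-typed adversary. Aguirre, Barthe,
Gaboardi, Garg, Katsumata and Sato (ICFP 2021) gave three such logics, for union
bounds, expectations and approximate couplings, over a higher-order language with
state and continuous sampling. Their soundness proof uses Heyting-valued
predicates, three graded liftings, and two logical relations whose function clause
branches on latent effects.

We give a short direct proof. All three logics express one inequality between
integrals of test functions. The adversary rules follow from one ordinary logical
relation, in which a forbidden location costs infinite error and the oracle is
given the empty footprint. Assertions need not be measurable. Three rules and one
definition of the original paper are incorrect as printed; we give counterexamples
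and prove the corrected statement. The adversary rules are unchanged.
\end{abstract}

\maketitle

\section{Introduction}

Many arguments in security and privacy have the same shape. An oracle preserves an
invariant up to an error $\delta$. An adversary calls it at most $k$ times and
cannot disturb the invariant by itself. Hence the whole interaction preserves the
invariant up to an error $k\delta$. For first-order imperative programs, principles
of this kind are proved by induction on the adversary's code~\cite{BGZ09}. At higher
order that induction breaks down, because an adversary can pass the oracle around
and can build computations that it never runs.

Aguirre et al.~\cite{source} express the restrictions on an adversary by its type.
They develop a union bound logic HO-UBL in the style of~\cite{ubl}, an expectation
logic HO-EXP in the style of~\cite{Kozen,Morgan}, and a relational logic HO-RPL. Their
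main result is that these logics, with their adversary rules, are sound in
quasi-Borel spaces~\cite[Sections 6.7, 6.9 and 6.10]{source}.

Their proof, the only one we know of, has two parts. The first axiomatizes unary and
relational strong graded liftings of Heyting-valued predicates, constructs three
instances, and transports the axioms through the state monad transformer. The second
defines a unary and a binary logical relation. Each has two clauses at function
types, selected by comparing latent effects. The Basic Lemma then needs a
generalization to two kinds of variables, and the typing rule for sequencing needs an
extra effect.

\paragraph*{Goals and technical outline}
Our aim is to prove the same result without this machinery. We use three
observations.

First, read ``true'' as $0$ and ``false'' as $\infty$. A relational judgment then says
that if $f\le g+Q$ on outcomes, the expectations of $f$ and $g$ satisfy the same
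inequality with $P+\delta$ in place of $Q$. Sequencing is composition of two such
implications. A unary judgment is the case where a program is compared with itself on
equal memories, so it needs no theory of its own.

Second, nothing has to be known about a subterm that touches a forbidden location. We
allow it the error $\infty$. The resulting map from effects to errors is a monoid
homomorphism, so the textbook clause at function types suffices.

Third, the true footprint of the oracle is irrelevant. The adversary is polymorphic in
that footprint, and the semantics erases footprints. We may therefore instantiate it
with $\emptyset$, and an oracle call then has error exactly $\delta$.

\paragraph*{Contributions}
\begin{itemize}
\item We prove soundness of the three logics, including the adversary rules
(Theorem~\ref{thm:main}), from one sequencing lemma and one logical relation. We allow
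continuous distributions and non-measurable assertions. About the model we use only
its standard structure and the basic laws of integration.
\item The printed result is false in four places, none of which is an adversary rule:
\rn{MFOLD-U} has a stray assumption, \rn{SAMPLE-R} has the complement of the right
error, \rn{AND-POST-U} cannot be copied unchanged into HO-EXP, and the formula for the
expectation lifting does not compute expectations. We correct the three rules, and give
HO-EXP the meaning that \cite{source} explains in words and uses in its example.
Appendix~\ref{app} has a counterexample for each point.
\end{itemize}

\section{Illustrative example}

Let $a$ be a private location of the oracle, and consider the adversary
\[
\lambda o.\ (\lambda p.\,\pi_2\,p)\ \langle\, \rd a,\ \mlet{x}{o\,*}{o\,*}\,\rangle
\quad:\quad
\forall\alpha.\,(\mathbb U\to\T_{\alpha,1}\mathbb U)\to\T_{\alpha,2}\mathbb U .
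\]
Its type promises two oracle calls and no memory access of its own. The promise is
kept, since the first component of the pair is discarded. An induction on the typing
derivation nevertheless meets $\rd a$, which may return different values in two
related runs.

Our proof gives the first component the error $\infty$, which claims nothing. With
$\alpha=\emptyset$, it gives each oracle call the error $\delta$, and so gives the
second component the error $2\delta$. The projection keeps the second claim. At no
point do we ask whether a function uses its argument.

\section{Language}

We recall the language of~\cite{source}.

\paragraph*{Types}
Types are given by
\[
\sigma,\tau ::= B \mid \sigma\times\tau \mid \sigma\to\tau \mid \T_{S,j}\tau
\mid \forall\alpha.\tau .
\]
The base types $B$ include the unit type $\mathbb U$, the Booleans, the type
$\mathbb N[K]$ of numbers up to $K\le\infty$, the type $\mathbb V$ of stored values, and
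the type of memories. A \emph{footprint} $S$ is a set of locations and region variables
$\alpha$, and $j$ is a \emph{cost}. A type is \emph{non-monadic} if $\T$ does not occur
in it. We put $0\cdot\infty=0$.

\paragraph*{Type system}
Variables, functions, pairs and conditionals have their usual rules. There are constants
of non-monadic type, such as $*$, zero and successor. With unchanged contexts omitted,
the other rules are:
{\small
\begin{mathpar}
\inferrule{t:\tau}{\ret t:\T_{\emptyset,0}\tau}\and
\inferrule{ }{\rd a:\T_{\{a\},0}\mathbb V}\and
\inferrule{t:\mathbb V}{a:=t\ :\ \T_{\{a\},0}\mathbb U}\and
\inferrule{t:\tau_\nu}{\mathsf{sample}(\nu(t)):\T_{\emptyset,0}\sigma_\nu}\and
\inferrule{t:\T_{S,j}\tau\\ x:\tau\vdash u:\T_{S',j'}\sigma}
 {\mlet xtu:\T_{S\cup S',j+j'}\sigma}\and
\inferrule{n:\mathbb N[K]\\ t:\T_{S,j}\tau\\ u:\tau\to\T_{S',j'}\tau}
 {\mathsf{mfold}\ n\ t\ u:\T_{S\cup S',j+Kj'}\tau}\and
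\inferrule{t:\tau\\ \alpha\text{ not free in the context}}{t:\forall\alpha.\tau}\and
\inferrule{t:\forall\alpha.\tau}{t:\tau[S/\alpha]}\and
\inferrule{t:\tau\\ \tau\preceq\tau'}{t:\tau'}
\end{mathpar}}%
We write $\mathsf{skip}$ for $\ret *$. The types $\tau_\nu,\sigma_\nu$ of a primitive
distribution $\nu$ are non-monadic.\footnote{This is used only to show that samplers
inhabit the logical relation. The Basic Lemmas of~\cite{source} take that fact as a
hypothesis. With the corresponding hypothesis, our proof allows any types here.}
Subtyping is the preorder generated by $\mathbb N[K]\preceq\mathbb N[K']$ for $K\le K'$,
the usual rules for $\times$, $\to$ and $\forall$, and
$\T_{S,j}\tau\preceq\T_{S',j'}\tau'$ whenever $\tau\preceq\tau'$, $j\le j'$, and
$S\subseteq S'$ under every instantiation of the region variables.

This system covers the one in~\cite{source}. There, sequencing adds a further set
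$\mathbf{Eff}(\tau)$ to the footprint, which is a use of subtyping. The two typing rules
for adversaries amount to $\forall$-elimination followed by application, and to a
$\beta$-redex.

\paragraph*{Adversaries}
An adversary variable $\cA$ ranges over the closed terms of its declared type
\begin{equation}\label{eq:advtype}
\forall\alpha.\,(\sigma\to\T_{\alpha,1}\tau)\to\T_{\Sigma\cup\alpha,k}\tau',
\qquad \sigma,\tau,\tau'\text{ non-monadic}.
\end{equation}
A judgment with adversary variables and free region variables stands for all its
instances by closed terms and sets of locations. When reasoning about the logics we fix
one such instance.

\section{Higher-order unary and relational logics}

\paragraph*{Assertions}
In a given environment, an assertion denotes an arbitrary function into $[0,\infty]$. A
precondition is a function of the memory $\mem$. A postcondition is a function of the
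\emph{outcome} $(\vl,\mem)$, which consists of a result and a final memory. Relational
assertions take two memories or two outcomes. We use the reading that \cite{source}
gives to HO-EXP:
\[
\top=0,\qquad \bot=\infty,\qquad \sqcap=\max,\qquad \sqcup=\min,\qquad
(P\Rrightarrow Q)\iff P\ge Q .
\]
For a proposition $\phi$, the assertion $\inj\phi$ is $0$ if $\phi$ holds and $\infty$
otherwise, while $[\phi]$ is the indicator of $\phi$. The Boolean assertions of HO-UBL and
HO-RPL are those with values in $\{0,\infty\}$. On them, $+$ and $\sqcap$ coincide.

\paragraph*{Judgments}
Judgments have the forms $\Gamma\mid\Psi\vdash\tri PtQ\delta$ and
$\Gamma\mid\Psi\vdash\qua P{t_1}{t_2}Q\delta$, where $\Psi$ is a list of assumptions and
$\delta\in[0,\infty]$. As in~\cite{source}, a term is interpreted through its typing
derivation. So a term always comes with such a derivation, and its subterms come with
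the corresponding subderivations. We leave the types implicit, and ignore differences in
footprints and costs, which do not affect denotations.

The rules also have premises from the pure logics HOL, UHOL and RHOL. We admit any such
premise that is true in all environments satisfying $\Psi$. This includes the derivable
ones. Indeed, a UHOL or RHOL judgment is derivable exactly when HOL proves its formula
with the terms substituted in~\cite{rhol}, and HOL is natural deduction over equations
that hold in the model.

\paragraph*{Rules}
Figures~\ref{fig:u} and~\ref{fig:r} contain all the rules that \cite{source} displays for
these two judgments. We show only what a premise adds to $\Gamma\mid\Psi$. An added variable
is not free in the conclusion. Evident slips in indices are corrected silently, and the
three corrected rules are marked with $\dagger$. The change to \rn{AND-POST-U} has no effect
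in HO-UBL, where $P+P=P$.

In the adversary rules, $\cA$ has type~\eqref{eq:advtype}, and $\mathsf{Eq}$ is extensional
equality: equality at base types, componentwise at products, and preservation of
$\mathsf{Eq}$ at function types. The side conditions are as follows.

\begin{definition}
We write $P\in\mathsf{Safe}(\Sigma)$ if $P$ takes the same value on memories that agree
outside $\Sigma$. We write $I\in\mathsf{RSafe}(\Sigma)$ if, for all $a\in\Sigma$, values $v$
and memories $m_1,m_2$,
\begin{equation}\label{eq:safe}
I(m_1,m_2)<\infty\ \Rightarrow\ m_1[a]=m_2[a],
\qquad\quad
I(m_1[a\mapsto v],m_2[a\mapsto v])\le I(m_1,m_2).
\end{equation}
\end{definition}

For Boolean $I$ this is the condition of~\cite{source}. We will also use it for real-valued $I$.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule[UNIT-U]{\phi[t/\vl]}{\tri P{\ret t}{\inj\phi\sqcap P}0}\and
\inferrule[READ-U]{ }{\tri{P[\mem[a]/\vl]}{\rd a}P0}\and
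\inferrule[WRITE-U]{ }{\tri{P[\mem[a\mapsto t]/\mem]}{a:=t}P0}\and
\inferrule[MLET-U]{\tri PtQ\delta\\ x\vdash\tri{Q[x/\vl]}uR{\delta'}}
 {\tri P{\mlet xtu}R{\delta+\delta'}}\and
\inferrule[MFOLD-U$^\dagger$]
 {n:\mathbb N[K]\\ \tri PtQ\delta\\ x\mid n\ne0\vdash\tri{Q[x/\vl]}uQ{\delta'}}
 {\tri P{\mathsf{mfold}\ n\ t\ (\lambda x.u)}Q{\delta+K\delta'}}\and
\inferrule[MCASE-U]{e\vdash\tri{P}{t}Q\delta\\ \neg e\vdash\tri{P'}{u}Q\delta}
 {\tri{(\inj e\sqcap P)\sqcup(\inj{\neg e}\sqcap P')}{\ite etu}Q\delta}\and
\inferrule[CONSEQ-U]
 {P\Rrightarrow P'\\ \tri{P'}t{Q'}{\delta'}\\ Q'\Rrightarrow Q\\ \delta'\le\delta}
 {\tri PtQ\delta}\and
\inferrule[OR-PRE-U]{\tri PtQ\delta\\ \tri{P'}tQ\delta}{\tri{P\sqcup P'}tQ\delta}\and
\inferrule[AND-POST-U$^\dagger$]{\tri PtQ\delta\\ \tri Pt{Q'}{\delta'}}
 {\tri{P+P}t{Q\sqcap Q'}{\delta+\delta'}}\and
\inferrule[LIN-EXP]{\tri PtQ\delta\\ \tri{P'}t{Q'}{\delta'}}
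 {\tri{P+P'}t{Q+Q'}{\delta+\delta'}}\and
\inferrule[SAMPLE-UBL]{P\Rrightarrow\inj{\,|\{x\in\sigma\mid\phi[x/\vl]\}|=p\,|\sigma|\,}}
 {\tri P{\mathsf{Unif}(\sigma)}{P\sqcap\inj\phi}{1-p}}\and
\inferrule[LAP-UBL]{ }
 {\tri P{\mathsf{Lap}_\epsilon(t)}
   {P\sqcap\inj{|\vl-t|\le\tfrac1\epsilon\log\tfrac1\delta}}\delta}\and
\inferrule[UNIF-EXP]{U\subseteq\{0,\dots,K-1\}}
 {\tri{(|U|/K)\cdot P}{\mathsf{Unif}(K)}{[\vl\in U]\cdot P}0}\and
\inferrule[ADV-U]{P\in\mathsf{Safe}(\Sigma)\\ x\vdash\tri PtP\delta}
 {\tri P{\cA\,(\lambda x.t)}P{k\delta}}
\end{mathpar}
\caption{The unary logics. Rules ending in U belong to both. $\mathsf{Unif}$ samples
uniformly from a finite set, and $\mathsf{Lap}_\epsilon(t)$ samples with density
$\frac\epsilon2\exp(-\epsilon|x-t|)$.}
\label{fig:u}
\end{figure}

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule[UNIT-R]{\phi[t_i/\vl_i]}
 {\qua P{\ret{t_1}}{\ret{t_2}}{\inj\phi\sqcap P}0}\and
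\inferrule[L-UNIT-R]{\phi[t_1/\vl_1]}
 {\qua P{\ret{t_1}}{\mathsf{skip}}{\inj\phi\sqcap P}0}\and
\inferrule[READ-R]{ }{\qua{P[\mem_i[a_i]/\vl_i]}{\rd{a_1}}{\rd{a_2}}P0}\and
\inferrule[WRITE-R]{ }
 {\qua{P[\mem_i[a_i\mapsto t_i]/\mem_i]}{a_1:=t_1}{a_2:=t_2}P0}\and
\inferrule[MLET-R]
 {\qua P{t_1}{t_2}Q\delta\\ x_1,x_2\vdash\qua{Q[x_i/\vl_i]}{u_1}{u_2}R{\delta'}}
 {\qua P{\mlet{x_1}{t_1}{u_1}}{\mlet{x_2}{t_2}{u_2}}R{\delta+\delta'}}\and
\inferrule[L-MLET-R]
 {\qua P{t_1}{\mathsf{skip}}Q\delta\\ x_1,x_2\vdash\qua{Q[x_i/\vl_i]}{u_1}{u_2}R{\delta'}}
 {\qua P{\mlet{x_1}{t_1}{u_1}}{u_2}R{\delta+\delta'}}\and
\inferrule[MCASE-R]
 {e_1=e_2\\ e_1\vdash\qua P{t_1}{t_2}Q\delta\\ \neg e_1\vdash\qua{P'}{u_1}{u_2}Q\delta}
 {\qua{(\inj{e_1}\sqcap P)\sqcup(\inj{\neg e_1}\sqcap P')}
   {\ite{e_1}{t_1}{u_1}}{\ite{e_2}{t_2}{u_2}}Q\delta}\and
\inferrule[SAMPLE-R$^\dagger$]{B_1\subseteq B_2\text{ finite}}
 {\qua P{\mathsf{Unif}(B_1)}{\mathsf{Unif}(B_2)}{\inj{\vl_1=\vl_2}\sqcap P}{1-|B_1|/|B_2|}}\and
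\inferrule[ADV-R]
 {I\in\mathsf{RSafe}(\Sigma)\\
  x_1,x_2\mid\mathsf{Eq}_\sigma(x_1,x_2)\vdash
  \qua I{t_1}{t_2}{\inj{\mathsf{Eq}_\tau(\vl_1,\vl_2)}\sqcap I}\delta}
 {\qua I{\cA\,(\lambda x_1.t_1)}{\cA\,(\lambda x_2.t_2)}
  {\inj{\mathsf{Eq}_{\tau'}(\vl_1,\vl_2)}\sqcap I}{k\delta}}
\end{mathpar}
\caption{The relational logic. Substitutions indexed by $i$ are made for $i=1,2$. We also
admit the mirror images of these rules and the binary forms of \rn{CONSEQ-U} and
\rn{OR-PRE-U}.}
\label{fig:r}
\end{figure}

\section{Semantics}

We recall the model and state the theorem. We then introduce the inequality and apply it to
the unary logics, the relational logic and the adversary rules.

\subsection{Semantics of the language}

We use the following standard facts about quasi-Borel spaces~\cite{qbs,scibior}. They form a
Cartesian closed category with products and coproducts. Its morphisms are functions, which we
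call \emph{measurable}, and they include the Borel maps between standard Borel spaces. A set
is measurable if its indicator is. There is a strong monad $(\cP,\eta,\bind)$ of probability
measures. For measurable $f:X\to[0,\infty]$ and $\mu\in\cP X$, the integral $\int f\,d\mu$ is
a Lebesgue integral against a probability measure. It is measurable in $\mu$, and
\[
\textstyle\int f\,d\eta(x)=f(x),\qquad
\int f\,d(\mu\bind h)=\int\bigl(\int f\,dh(y)\bigr)\,d\mu(y).
\]

Let $M$ be the space of memories. Programs have Moggi's interpretation~\cite{Moggi} in the
monad $TX=M\Rightarrow\cP(X\times M)$, whose operations we also write $\eta$ and $\bind$.
Effects are erased: $\sem{\T_{S,j}\tau}=T\sem\tau$ and $\sem{\forall\alpha.\tau}=\sem\tau$, and
the two rules for $\forall$ do not change denotations. Subtyping denotes the coercions built
from the inclusions $\sem{\mathbb N[K]}\subseteq\sem{\mathbb N[K']}$. The term
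$\mathsf{mfold}\ n\ t\ u$ denotes $\sem t\bind\sem u\bind\cdots\bind\sem u$, with $\sem n$
copies of $\sem u$.

For $c\in TX$ and measurable $f:X\times M\to[0,\infty]$, put $c^*f(m)=\int f\,dc(m)$. The facts
above give
\begin{equation}\label{eq:bind}
(c\bind h)^*f=c^*F,\qquad\text{where } F(x,m)=(h\,x)^*f(m)\text{ is measurable}.
\end{equation}
If $c$ samples from $\mu$, then $c^*f(m)=\int f(x,m)\,d\mu(x)$. The computations $\ret x$,
$\rd a$ and $a:=v$ are \emph{deterministic}. This means that $c^*f=f\circ d$ for an outcome
function $d$. Here $d(m)$ is $(x,m)$, $(m[a],m)$ and $(*,m[a\mapsto v])$, respectively.

\begin{theorem}[Soundness]\label{thm:main}
Consider a derivable judgment with precondition $P$, postcondition $Q$ and error $\delta$, and
an environment that satisfies its assumptions. Let $c$, or $c_1$ and $c_2$, be the denotations
of its programs.
\begin{enumerate}
\item In HO-UBL: if $m$ satisfies $P$, and a measurable set $E$ contains every outcome that
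satisfies $Q$, then $c(m)$ gives $E$ probability at least $1-\delta$.
\item In HO-EXP: $c^*f\le P+\delta$ for every non-negative measurable $f\le Q$.
\item In HO-RPL: let $\epsilon',\delta'\in[0,\infty]$, and let $f,g$ be measurable maps into
$[0,1]$ with $f(z_1)\le\exp(\epsilon')\,g(z_2)+\delta'$ whenever $(z_1,z_2)$ satisfies $Q$. If
$(m_1,m_2)$ satisfies $P$, then
$c_1^*f(m_1)\le\exp(\epsilon')\,c_2^*g(m_2)+\delta'+\delta$.
\end{enumerate}
Moreover, \rn{ADV-U} and \rn{ADV-R} preserve these properties even when the premise about the
oracle is not derivable.
\end{theorem}

Items (1) and (3) are the conclusions of~\cite{source}, with its liftings
$\dot\cP^{\mathrm{ub}}(\delta)$ and $\dot\cP^{\mathrm{dp}}(0,\delta)$ unfolded and
$\cP\{0,1\}$ identified with $[0,1]$. Item (2) is the meaning of HO-EXP explained
in~\cite[Sections 4.2 and 6.5]{source}. For measurable $Q$, it says that the expectation of $Q$
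is at most $P+\delta$.

\subsection{One inequality for the three logics}

Let $b=\infty$ for HO-EXP and $b=1$ for the other two logics. A \emph{test} is a measurable map
from outcomes to $[0,b]$. We write $f\le_Qg$ if $f(z_1)\le g(z_2)+Q(z_1,z_2)$ for all $z_1,z_2$.

\begin{definition}[Validity]\label{def:valid}
With $f$ and $g$ ranging over all tests, define
\begin{align*}
\models\qua P{c_1}{c_2}Q\delta
 &\quad\text{iff}\quad f\le_Qg\ \text{ implies }\ c_1^*f\le_{P+\delta}c_2^*g,\\
\models\tri PcQ\delta
 &\quad\text{iff}\quad f\le Q\ \text{ implies }\ c^*f\le P+\delta .
\end{align*}
\end{definition}

Only tests are integrated, so $P$ and $Q$ may be arbitrary. Below, $r\monus s$ is $r-s$ if $r>s$
and $0$ otherwise. This operation is Borel on $[0,\infty]^2$, and $r\monus s\le t$ iff $r\le s+t$.

\begin{lemma}\label{lem:agree}
In each logic, validity is equivalent to the property in Theorem~\ref{thm:main}.
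\end{lemma}
\begin{proof}
For (2) this is the definition. For (1), a test lies below $Q$ iff it vanishes wherever $Q$ holds.
Given $E$, take $f=1-1_E$. Given $f$, take $E=f^{-1}(0)$ and use $f\le1-1_E$. For (3), validity is
the case $\epsilon'=\delta'=0$. The general case follows by applying validity to the tests
$f\monus\delta'\le_Q\min(1,\exp(\epsilon')g)$.
\end{proof}

\begin{lemma}\label{lem:calc}
Valid quadruples have the following properties.
\begin{enumerate}
\item[(a)] Validity is preserved by increasing $P+\delta$, by decreasing $Q$, and by taking the
minimum of two valid preconditions. It always holds if $P+\delta$ is identically $\infty$.
\item[(b)] If $c_1,c_2$ are deterministic and their outcome functions satisfy
$Q(d_1m_1,d_2m_2)\le P(m_1,m_2)$, then $\models\qua P{c_1}{c_2}Q0$.
\item[(c)] Suppose that $\models\qua P{c_1}{c_2}Q\delta$, and that
$\models\qua{Q((x_1,-),(x_2,-))}{h_1x_1}{h_2x_2}R{\delta'}$ for all $x_1,x_2$. Then
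$\models\qua P{c_1\bind h_1}{c_2\bind h_2}R{\delta+\delta'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are immediate from the definition. For (c), let $f\le_Rg$, and form the tests
$F(x,m)=(h_1x)^*f(m)$ and $G(x,m)=(h_2x)^*g(m)$. The second hypothesis says that
$F\le_{Q+\delta'}G$, that is, $F\monus\delta'\le_QG$. By the first hypothesis,
\[
c_1^*F(m_1)\ \le\ c_1^*(F\monus\delta')(m_1)+\delta'
\ \le\ c_2^*G(m_2)+P(m_1,m_2)+\delta+\delta' .
\]
By~\eqref{eq:bind}, this is the claim.
\end{proof}

Triples are a special case of quadruples. For a unary assertion $Q$, put
$\widehat Q(z_1,z_2)=Q(z_1)+\inj{z_1=z_2}$.

\begin{lemma}\label{lem:diag}
$\models\tri PcQ\delta$ iff $\models\qua{\widehat P}cc{\widehat Q}\delta$.
\end{lemma}
\begin{proof}
The quadruple says that $f\le g+Q$ implies $c^*f\le c^*g+P+\delta$, both pointwise. Taking $g=0$
gives the triple. Conversely, apply the triple to the test $f\monus g\le Q$, and use
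$f\le g+(f\monus g)$.
\end{proof}

Lemma~\ref{lem:calc} therefore also holds for triples. In part (c), the pairs with $x_1\ne x_2$ have
precondition $\infty$ and are covered by part (a).

\subsection{Soundness of the unary logics}

The rules \rn{AND-POST-U} and \rn{LIN-EXP} need some care. If $A\subseteq[0,1]$ and its complement
both have outer measure one, then a uniform sample validates each of the postconditions $\vl\in A$ and
$\vl\notin A$ with error $0$, but it does not validate their conjunction. We therefore treat several
derivations at once. Sums are then split only at sampling axioms, where everything is measurable.

\begin{proposition}\label{prop:unary}
Let $D_1,\dots,D_r$, with $r\ge1$, be derivations of
$\Gamma\mid\Psi_i\vdash\tri{P_i}t{Q_i}{\delta_i}$ in one unary logic, all for the same term $t$. In
every environment that satisfies all $\Psi_i$,
\[
\textstyle\models\tri{\sum_iP_i}{\sem t}{\sum_iQ_i}{\sum_i\delta_i}.
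\]
\end{proposition}
\begin{proof}
We use induction on the total number of rule applications in the list.

Suppose that some $D_i$ ends in a structural rule. For \rn{CONSEQ-U}, replace $D_i$ by the derivation
of its premise. For \rn{LIN-EXP} and \rn{AND-POST-U}, replace it by the derivations of both premises,
and note that $Q\sqcap Q'\le Q+Q'$. For \rn{OR-PRE-U}, form one list for each premise. Every new list
has fewer rule applications, and the induction hypothesis and Lemma~\ref{lem:calc}(a) give the claim.

Otherwise the form of $t$ puts all the $D_i$ in the same one of the following cases.
\begin{itemize}
\item \emph{Unit, read, write.} The computation is deterministic, and each rule ensures
$Q_i\circ d\le P_i$. Add these inequalities and apply Lemma~\ref{lem:calc}(b).

\item \emph{Sampling from $\mu$.} Fix $m$ with all $P_i(m)$ finite, and put
$q_i(x)=\min(b,Q_i(x,m))$. In \rn{SAMPLE-UBL}, $q_i$ is the indicator of a finite set of mass $1-p$.
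In \rn{LAP-UBL}, it is the indicator of the Laplace tails, which have mass at most $\delta_i$. In
\rn{UNIF-EXP}, it is a multiple of $1_U$ with mean $P_i(m)$. So $q_i$ is always measurable, and
$\int q_i\,d\mu\le P_i(m)+\delta_i$. A test $f\le\sum_iQ_i$ satisfies $f(-,m)\le\sum_iq_i$. Integrate
this inequality.

\item \emph{Let.} Apply the induction hypothesis to the list of first premises and, for each value of
$x$, to the list of second premises. Then apply Lemma~\ref{lem:calc}(c).

\item \emph{Fold.} Apply the induction hypothesis in the same way, using the premises about the loop
body only if $\sem n\ne0$. Apply Lemma~\ref{lem:calc}(c) $\sem n$ times. Since $\sem n\le K$, part (a)
gives the stated error.

\item \emph{Conditional.} The environment selects a branch, and each $P_i$ equals the precondition of
the premise for that branch. Apply the induction hypothesis to those premises.

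\item \emph{Adversary.} A sum of assertions in $\mathsf{Safe}(\Sigma)$ is in $\mathsf{Safe}(\Sigma)$.
By the induction hypothesis, for every argument the oracle preserves $\sum_iP_i$, up to the sum of the
errors in the premises. Apply Proposition~\ref{prop:adv} below, whose proof does not use the present
proposition.\qedhere
\end{itemize}
\end{proof}

\subsection{Soundness of the relational logic}

\begin{proposition}\label{prop:rel}
Every rule of HO-RPL preserves validity.
\end{proposition}
\begin{proof}
The structural rules are Lemma~\ref{lem:calc}(a). The rules for unit, read and write are part (b).
The rule \rn{MLET-R} is part (c), and so is \rn{L-MLET-R}, because $c=\eta(*)\bind\lambda x.c$. In
\rn{MCASE-R} the guards agree, so in each environment the conclusion is one of the premises. The rule
\rn{ADV-R} is covered by Proposition~\ref{prop:adv}. Mirror images follow by replacing the tests
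$(f,g)$ with $(1-g,1-f)$.

For \rn{SAMPLE-R}, let $p=|B_1|/|B_2|$, let $(m_1,m_2)$ satisfy $P$, and let $f,g$ be tests related by
the postcondition. Then $f(x,m_1)\le g(x,m_2)$ for $x\in B_1$. Summing over $B_1$ and dividing by
$|B_2|$ gives $p\cdot c_1^*f(m_1)\le c_2^*g(m_2)$. Since $c_1^*f\le1$, we get
$c_1^*f(m_1)\le c_2^*g(m_2)+1-p$.
\end{proof}

\subsection{Soundness of the adversary rules}

Fix a set $\Sigma$ of locations, an error $\delta$, and a function $I:M\times M\to[0,\infty]$ in
$\mathsf{RSafe}(\Sigma)$. For a set $S$ of locations and a cost $j$, define
\[
\mathrm{err}(S,j)=\inj{S\subseteq\Sigma}+j\delta .
\]
This map is monotone, and $\mathrm{err}(S\cup S',j+j')=\mathrm{err}(S,j)+\mathrm{err}(S',j')$.

For each type $\tau$ without free region variables, we define a binary relation $\cR[\tau]$ on
$\sem\tau$ by recursion on the number of type constructors. At base types it is equality, and at
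products it is componentwise. The other clauses are
\begin{align*}
\cR[\sigma\to\tau]&=\{(h_1,h_2)\mid (h_1x_1,h_2x_2)\in\cR[\tau]
   \text{ for all }(x_1,x_2)\in\cR[\sigma]\},\\
\cR[\forall\alpha.\tau]&=\textstyle\bigcap_S\cR[\tau[S/\alpha]]
   \qquad(S\text{ ranges over sets of locations}),\\
\cR[\T_{S,j}\tau]&=\bigl\{(c_1,c_2)\ \big|\
   \models\qua I{c_1}{c_2}{I+\inj{(\vl_1,\vl_2)\in\cR[\tau]}}{\mathrm{err}(S,j)}\bigr\}.
\end{align*}
At a non-monadic type, both $\cR[\tau]$ and $\mathsf{Eq}_\tau$ are equality. This follows by induction
on $\tau$, since morphisms that agree on all arguments are equal. Note that the last clause does not
require $c_1$ and $c_2$ to stay inside $S$. This is why an oracle can be given the empty footprint.

\begin{lemma}[Basic Lemma]\label{lem:basic}
Let $\Gamma\vdash t:\tau$, and let $\rho$ assign sets of locations to the region variables. If
$(\gamma_1(x),\gamma_2(x))\in\cR[\sigma\rho]$ for all $x:\sigma$ in $\Gamma$, then
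$(\sem t\gamma_1,\sem t\gamma_2)\in\cR[\tau\rho]$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:calc} gives three closure properties.
\begin{enumerate}
\item[(i)] By part (a), $\cR[\T_{S,j}\tau]$ grows with $S$ and $j$.
\item[(ii)] By part (b), $\eta$ maps $\cR[\tau]$ into $\cR[\T_{\emptyset,0}\tau]$.
\item[(iii)] If $(c_1,c_2)\in\cR[\T_{S,j}\tau]$ and $(h_1,h_2)\in\cR[\tau\to\T_{S',j'}\sigma]$, then
$(c_1\bind h_1,c_2\bind h_2)\in\cR[\T_{S\cup S',j+j'}\sigma]$. This is part (c) with the additivity of
$\mathrm{err}$. The second hypothesis of (c) holds by assumption when $(x_1,x_2)\in\cR[\tau]$, and
otherwise its precondition is $\infty$.
\end{enumerate}
We now use induction on the typing derivation, for all $\rho,\gamma_1,\gamma_2$.
\begin{itemize}
\item \emph{Pure constructs.} Variables, abstraction, application, pairs and projections follow directly
from the clauses of $\cR$. A constant of non-monadic type is related to itself. In a conditional the two
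guards are equal, so both sides take the same branch.

\item \emph{Quantifiers.} For introduction, apply the induction hypothesis to $\rho[\alpha\mapsto S]$ for
every $S$. The environments stay related because $\alpha$ is not free in $\Gamma$. For elimination at $S$,
take the member of the intersection indexed by $S\rho$.

\item \emph{Unit, let, fold.} The first two are (ii) and (iii). In a fold, both sides run the same number
of iterations, at most $K$. Apply (iii) that many times, and then (i).

\item \emph{Subtyping.} Coercions preserve $\cR$, by induction on the subtyping derivation. At base types
they preserve equality. Transitivity is composition, and the cases of $\times$, $\to$ and $\forall$ follow
from their clauses. At a monadic type the coercion is $c\mapsto c\bind(\eta\circ\kappa)$, where $\kappa$
coerces the results, so (ii), (iii) and (i) apply.

\item \emph{Read or write at $a$.} If $a\notin\Sigma$, the error is $\infty$ and there is nothing to
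prove. If $a\in\Sigma$, use Lemma~\ref{lem:calc}(b). For a read, its hypothesis is the first half
of~\eqref{eq:safe}. For a write, the two written values are equal, and its hypothesis is the second half.

\item \emph{Sampling.} The parameters are equal, so both sides sample from the same $\mu$. Tests related
by the postcondition satisfy $f(x,m_1)\le g(x,m_2)+I(m_1,m_2)$ for every $x$. Integrate against
$\mu$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:adv}
The rule \rn{ADV-R}, and the rule \rn{ADV-U} in both unary logics, preserve validity.
\end{proposition}
\begin{proof}
Let $A$ be the denotation of a closed term of type~\eqref{eq:advtype}. The Basic Lemma, with $\alpha$
instantiated by $\emptyset$, gives
\[
(A,A)\in\cR[(\sigma\to\T_{\emptyset,1}\tau)\to\T_{\Sigma,k}\tau'].
\]
We have $\mathrm{err}(\emptyset,1)=\delta$ and $\mathrm{err}(\Sigma,k)=k\delta$, and $\cR$ is equality at
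$\sigma$, $\tau$ and $\tau'$. So this membership says that, for all morphisms
$o_1,o_2:\sem\sigma\to T\sem\tau$,
\begin{align*}
\text{if}\quad&\models\qua I{o_1x}{o_2x}{I+\inj{\vl_1=\vl_2}}\delta\quad\text{for all }x,\\
\text{then}\quad&\models\qua I{A\,o_1}{A\,o_2}{I+\inj{\vl_1=\vl_2}}{k\delta}.
\end{align*}
For Boolean $I$, this is \rn{ADV-R}.

For \rn{ADV-U}, let $P\in\mathsf{Safe}(\Sigma)$, and take $o_1=o_2$ and $I=\widehat P$. Then $I$ is finite
only on equal memories, and $P$ is unchanged by writes in $\Sigma$, so $I\in\mathsf{RSafe}(\Sigma)$. Also,
$I+\inj{\vl_1=\vl_2}$ is $\widehat Q$ for the postcondition $Q(x,m)=P(m)$. By Lemma~\ref{lem:diag}, the two
displayed lines are the premise and the conclusion of \rn{ADV-U}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Derivable judgments are valid, by Proposition~\ref{prop:unary} with $r=1$ and by
Proposition~\ref{prop:rel}. The adversary rules preserve validity by Proposition~\ref{prop:adv}.
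Lemma~\ref{lem:agree} turns these statements into the theorem.
\end{proof}

\section{Related work}

\subsubsection*{Reasoning about adversaries}
The language, the logics and the soundness statement are due to Aguirre et al.~\cite{source}. So is the idea
of a logical relation~\cite{Plotkin} that is indexed by one invariant and whose error scales with the cost.
We add the infinite error for forbidden footprints and the instantiation of $\alpha$ by $\emptyset$, which
together remove all reasoning about latent effects. We also obtain the unary rule from the binary relation.

Benton et al.~\cite{BKHB} interpret read and write effects as preservation of the store relations that the
effects respect. Our monadic clause can be seen as a quantitative form of their definition for one fixed
relation. Logical relations for effect systems built from graded liftings are due to
Katsumata~\cite{Katsumata}, and Casey et al.~\cite{CKG} study grade soundness through effect trees.
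Elton~\cite{Elton} derives specifications of well-typed adversaries from a logical relation in Iris. It
supports higher-order store, but its distributions are discrete and its soundness theorem concerns a
different logic.

\subsubsection*{Program logics for probabilistic computations}
The ingredients of Definition~\ref{def:valid} are known. The operator $c^*$ is the expectation transformer of
Kozen~\cite{Kozen} and Morgan et al.~\cite{Morgan}. For Boolean relations, the test-function condition is
Sato's lifting~\cite{Sato} with $\epsilon=0$. It also underlies the approximate couplings of
Approxis~\cite{Approxis}, and Sato and Katsumata~\cite{SK} give a general theory of such liftings. For
real-valued $Q$, the condition $f\le_Qg$ is the constraint of Kantorovich's dual transport
problem~\cite{Villani}, although we use no duality theorem.

Eris~\cite{Eris} treats error bounds as quantities that are preserved in expectation. Avanzini et
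al.~\cite{eRHL} use $[0,\infty]$-valued relational assertions, with $\infty$ for a failed guard, to subsume
Boolean and unary reasoning. They also have an adversary rule, for a discrete first-order language. Finally,
the induction in Proposition~\ref{prop:unary} is a variant of the familiar argument that moves a conjunction
rule to the leaves of a Hoare derivation.

\section{Concluding remarks}

The soundness of the three logics rests on Lemma~\ref{lem:calc}(c) and on the fact that $\mathrm{err}$ is a
monotone homomorphism. The proof also shows that the effect $\mathbf{Eff}(\tau)$ can be dropped from the
typing of sequencing. The axiomatic framework of~\cite{source} remains useful for designing logics over other
liftings, which we have not considered.

\paragraph*{Indexed invariants}
The examples of~\cite{source} use an informally stated variant of the adversary rules, with safe invariants
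$I_0\ge I_1\ge\cdots$ and errors $\delta_0,\delta_1,\dots$. To cover it, change the clause for $\T_{S,j}\tau$.
It should require, for every $i$, a valid quadruple from $I_i$ to $I_{i+j}+\inj{(\vl_1,\vl_2)\in\cR[\tau]}$
with error $\inj{S\subseteq\Sigma}+\delta_i+\dots+\delta_{i+j-1}$. Property (i) holds because the $I_i$
decrease, and (iii) concatenates two intervals of indices. Unit, read, write and sampling have cost $0$ and are
checked for each $I_i$ as before. The rest of the proof is unchanged.

\appendix

\section{Counterexamples to the printed statement}\label{app}

This appendix is not used in the proof. It shows why each of the four corrections is needed.

\paragraph*{The rule \rn{MFOLD-U}}
In~\cite{source}, the premise about the initial computation may assume $n=0$, although that computation runs
for every $n$. Take $n=1$, $P=\top$ and $Q=\inj{n=0}$, and let both computations be $\ret *$. Both printed
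premises follow with error $0$ from \rn{UNIT-U} and \rn{CONSEQ-U}. The conclusion says that $1=0$ with
probability one. We drop the assumption. We also write $Q[x/\vl]$ for the precondition of the loop body, which
agrees with the printed $Q$ whenever $Q$ is a well-formed precondition.

\paragraph*{The rule \rn{SAMPLE-R}}
The printed error is $|B_1|/|B_2|$. Take $B_1=\{0\}$, $B_2=\{0,1,2\}$ and $P=\top$, and let both tests be the
indicator of the result $0$. Theorem~\ref{thm:main}(3) would give $1\le\frac13+\frac13$. The switching lemma
example of~\cite{source} uses the corrected error.

\paragraph*{The expectation lifting}
The printed interpretation of an HO-EXP triple with error $0$ is
$\dot\cP^{\mathrm{exp}}(0)(Q)(c(m))\le P(m)$, where the left side is defined by a
supremum~\cite[Section 6.5]{source}. Restrict that supremum to Dirac-valued maps and auxiliary grade $0$. This
shows that, for measurable $h\ge0$,
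\begin{equation}\label{eq:printed}
\textstyle\sup\{h(z)\mid Q(z)<h(z)\}<\int h\,d\mu
\quad\Longrightarrow\quad
\dot\cP^{\mathrm{exp}}(0)(Q)(\mu)\ge\int h\,d\mu .
\end{equation}
Now \rn{UNIF-EXP} gives $\tri{\frac12}{\mathsf{Unif}(2)}{[\vl=0]}0$. For $h=\max([\vl=0],\frac12)$, the supremum
in~\eqref{eq:printed} is $\frac12$ and the integral is $\frac34$. The printed interpretation of this axiom
therefore implies $\frac34\le\frac12$. We use Theorem~\ref{thm:main}(2) instead.

\paragraph*{The rule \rn{AND-POST-U} in HO-EXP}
The printed conclusion has precondition $P$. From $\tri{\frac12}{\mathsf{Unif}(2)}{[\vl=i]}0$ for $i=0,1$, it
derives
\[
\tri{\tfrac12}{\mathsf{Unif}(2)}{\max([\vl=0],[\vl=1])}0 .
\]
This postcondition $Q$ has expectation $1$. So the triple is false under the intended meaning, and
by~\eqref{eq:printed} with $h=Q$ it is also false under the printed one. The same example shows that the factor
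$2$ in our precondition $P+P$ cannot be lowered.

\end{document}
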